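# Ramsey numbers of non-nested and non-separated matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

Cockayne and Lorimer proved that every $t$-edge-colouring of the complete graph on $(t+1)(n-1)+2$ vertices contains a monochromatic matching with $n$ edges. Barát, Gyárfás and Tóth conjectured that, when the vertices are linearly ordered, the matching can be chosen non-separated, and that it can also be chosen non-nested.

We prove the non-separated conjecture for all $t$ and $n$. We disprove the non-nested conjecture for all $t\ge3$ and $n\ge4$, and prove it asymptotically for two colours: $(3+o(1))n$ vertices suffice. For general $t$ and large $n$, we show that the non-nested Ramsey number is $(t+\Theta(\sqrt t))n$.

## 1. Introduction

Let $K_m$ be the complete graph on $\{1,\dots,m\}$, with edges written $(x,y)$, $x<y$. Two edges $(x,y)$ and $(x',y')$ with $x<x'$ are *nested* if $x<x'<y'<y$, and *separated* if $x<y<x'<y'$. A matching is *non-nested* if it has no nested pair, and *non-separated* if it has no separated pair. All colourings are edge colourings.

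Cockayne and Lorimer [5] proved that the least $m$ for which every $t$-colouring of $K_m$ has a monochromatic matching of size $n$ is
$$\mathrm{CL}_t(n)=(t+1)(n-1)+2 .$$
The main conjecture of Barát, Gyárfás and Tóth [1] is that $\mathrm{CL}_t(n)$ vertices also force

1. a monochromatic non-nested matching of size $n$, and
2. a monochromatic non-separated matching of size $n$.

Let $R_t(n)$ be the least $m$ such that every $t$-colouring of $K_m$ has a monochromatic non-nested matching of size $n$.

### Previous results

The non-separated conjecture was known for $t=2$ [1], and for $n=2$ by a theorem of Kaiser and Stehlík [7].

For non-nested matchings, [1] treats the case $n=2$, two off-diagonal families, and two-colourings containing a large monochromatic clique or complete bipartite graph. It also gives $R_t(n)\le 2t(n-1)+1$, which is the best bound I know of for general $t$. For two colours, Barát, Freschi and Tóth [2] record the best bounds as
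$$3n-1\le R_2(n)\le 4n-6,$$
small values of $n$ aside. An upper bound of about $(2+\sqrt3)n$ is stated in the problem collection [3]. The improvement on $4n-6$ given in [2] is conditional on a Turán-type conjecture, which de Castro [4] has since disproved.

### New results

The non-separated conjecture holds, even in the off-diagonal form of the Cockayne–Lorimer theorem.

**Theorem 1.** Let $1\le n_1\le\dots\le n_t$ and $m=\sum_{c}(n_c-1)+n_t+1$. Every $t$-colouring of $K_m$ contains, for some $c$, a non-separated matching of size $n_c$ in colour $c$.

This value of $m$ is optimal already for unrestricted matchings [5]. The non-nested conjecture fails as soon as there are three colours.

**Theorem 2.** For all $t\ge3$ and $n\ge4$,
$$R_t(n)\ge \mathrm{CL}_t(n)+\left\lfloor\frac{n+1}5\right\rfloor .$$

For two colours it is asymptotically correct.

**Theorem 3.** $R_2(n)=(3+o(1))n$.

For many colours we determine the leading term and the order of the second term.

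**Theorem 4.** For all $t,n\ge1$,
$$R_t(n)\le (t+5\sqrt t)(n-1)+2 .$$
For every $t$ and all sufficiently large $n$,
$$R_t(n)\ge (t+10^{-7}\sqrt t)\,n .$$

The constants are not optimised. Whether $R_2(n)=3n-1$ holds exactly remains open.

### Tools and conventions

We use the fixed point theorems of Brouwer and Kakutani, and the following classical results.

* **König's theorem.** In a bipartite graph, the maximum size of a matching equals the minimum size of a vertex cover. It therefore also equals the maximum total weight of a fractional matching.
* **Mirsky's theorem.** A finite poset whose chains have at most $k$ elements can be partitioned into at most $k$ antichains.
* **The Greene–Kleitman theorem** [6]. In a finite poset, the maximum size of a union of $k$ antichains equals the minimum of $\sum_C\min(|C|,k)$ over all partitions into chains $C$.

A matching is non-nested exactly when its edges can be listed as $(x_1,y_1),\dots,(x_n,y_n)$ with both sequences $x_i$ and $y_i$ increasing. The union of non-nested matchings on disjoint intervals of vertices is non-nested.

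Sections 2–6 are independent of one another.

## 2. Non-separated matchings: proof of Theorem 1

Let $k_c$ be the maximum size of a non-separated matching of colour $c$ in a $t$-coloured $K_m$. It suffices to prove
$$m-1\le\sum_c k_c+\max_c k_c. \tag{2.1}$$

For $0\le s\le m$, every matching between $\{1,\dots,s\}$ and $\{s+1,\dots,m\}$ is non-separated. By König's theorem, the edges of colour $c$ across this cut have a vertex cover $C_c(s)$ of size at most $k_c$. We take $C_c(m)=\emptyset$. The set $\bigcup_c C_c(s)$ covers a complete bipartite graph, so it contains one whole side of the cut.

Let $v$ be the least $s$ for which this union does not contain $\{1,\dots,s\}$. Then $1\le v\le m$. Put
$$L=\{1,\dots,v-1\},\quad R=\{v+1,\dots,m\},\quad A_c=C_c(v-1),\quad B_c=C_c(v).$$
We have $L\subseteq\bigcup_c A_c$ and $R\subseteq\bigcup_c B_c$. Each of $A_c$ and $B_c$ covers all edges of colour $c$ between $L$ and $R$.

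If every vertex of $L\cup R$ lies in at least two of the $2t$ sets $A_c,B_c$, then $2(m-1)\le2\sum_c k_c$, and (2.1) follows.

Otherwise, by symmetry, some $x\in L$ lies in exactly one of these sets, which must be some $A_i$. Take $y\in R$, and let $c$ be the colour of $(x,y)$. Since $x\notin B_c$, we have $y\in B_c$. If $c\ne i$, then also $x\notin A_c$, so $y\in A_c$. Hence
$$L\cup R\subseteq A_1\cup\dots\cup A_t\cup B_i,$$
which gives (2.1). ∎

## 3. Three or more colours: proof of Theorem 2

Adding $n-1$ vertices and giving all edges at them a new colour shows that $R_{t+1}(n)\ge R_t(n)+n-1$. So it suffices to treat $t=3$.

Put $j=\lfloor (n+6)/5\rfloor$, so that $j\ge2$ and $n\ge5j-6$. Let $m=4n+j-4$. Give the edge $(x,y)$ of $K_m$ the first applicable colour in this list:

* **green**, if $x\ge2n+j-2$ or $y\ge3n+j-2$;
* **red**, if $x<n-j$, or $y<2n-j$, or $4n-3j\le x+y<4n-j$;
* **blue**, otherwise.

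The smallest instance is $n=4$, $m=14$. We show that there is no monochromatic non-nested matching of size $n$. This gives $R_3(n)\ge m+1=\mathrm{CL}_3(n)+j-1$, as required.

Suppose that $(x_1,y_1),\dots,(x_n,y_n)$ is such a matching, listed in increasing order. The sums $x_i+y_i$ increase by at least $2$ at each step.

**Green.** We have $x_1\le m-2n+1=2n+j-3$ and $y_1\le m-n+1=3n+j-3$. So the first edge is not green.

**Red.** Let $h$ be the number of edges with $y_i<2n-j$. Since $y_n\ge2n$, we have $h<n$. Every edge with $i>\max(h,n-j-1)$ has its sum in $[4n-3j,\,4n-j)$, and at most $j$ edges can have their sums there. Therefore $h\ge n-j$ and $x_n+y_n<4n-j$.

The $n+h\ge2n-j$ distinct vertices $x_1,\dots,x_n,y_1,\dots,y_h$ cannot all be smaller than $2n-j$. Hence $x_n\ge2n-j$, and $x_n+y_n\ge4n-j$. This is a contradiction.

**Blue.** All edges satisfy
$$n-j\le x_i\le2n+j-3,\qquad 2n-j\le y_i\le3n+j-3 .$$
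For some $h$, the first $h$ sums are at most $4n-3j-1$ and the others are at least $4n-j$. If $h\ge1$, then $3n-2j+2(h-1)\le4n-3j-1$. So in all cases $h\le(n-j+1)/2<n$. Counting back from the last edge gives
$$x_{h+1}\le n+j-2+h,\qquad y_{h+1}\le2n+j-2+h .$$
Since $n>3j-5$, we get $x_{h+1}\le(3n+j-3)/2<2n-j+1$. Thus $x_{h+1}\le y_1$, and hence $x_{h+1}<y_1$.

Suppose that $h=0$ or $y_h<x_n$. Then $y_1,\dots,y_h$ lie in $[2n-j,\,2n+j-4]$, so $h\le2j-3$. The $n$ vertices $x_{h+1},\dots,x_n,y_1,\dots,y_h$ lie in $[x_{h+1},x_n]$, so $x_{h+1}\le n+j-2$. It follows that
$$x_{h+1}+y_{h+1}\le3n+4j-7<4n-j,$$
a contradiction.

Therefore $h\ge1$, $x_{h+1}<y_1$ and $x_n<y_h$. The open intervals $(x_h,x_{h+1})$ and $(y_h,y_{h+1})$ are then disjoint and contain no matched vertex. Together they contain
$$(x_{h+1}+y_{h+1})-(x_h+y_h)-2\ge2j-1$$
vertices. But $[n-j,\,3n+j-3]$ contains only $2n+2j-2$ vertices, of which $2n$ are matched. This is a contradiction. ∎

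## 4. Two colours: proof of Theorem 3

Identify the vertex $v$ with the unit interval $[v-1,v]$. Fix a red–blue colouring of $K_m$. For a real interval $I\subseteq[0,m]$, let $r(I)$ and $b(I)$ be the maximum sizes of a red and of a blue non-nested matching on the vertices contained in $I$.

### 4.1 A splitting lemma

**Lemma 5.** Let $D=\lceil\sqrt m\rceil$. There is $s\in[0,m]$ with
$$b([0,s])\ge \frac s3-4D,\qquad r([s,m])\ge\frac{m-s}3-4D .$$

The usual proof that $3n-1$ vertices suffice for unrestricted matchings repeatedly removes a path made of one red and one blue edge; the same idea is used in [1]. To keep such paths from nesting, we let a system of moving points sweep them out. A periodic orbit of this system will use every vertex once.

*Proof.* **The flow.** Let $N$ be the set of points of $[0,m]$ within distance $1/(2m)$ of an integer. It has measure $1$. Choose a Lipschitz function $\rho_0:\mathbb R^2\to[0,1]$ with the following property. Whenever $x,y\in[0,m]\setminus N$ and $\lceil x\rceil<\lceil y\rceil$, the value $\rho_0(x,y)$ is $1$ if the edge $(\lceil x\rceil,\lceil y\rceil)$ is red, and $0$ if it is blue.

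Let $\chi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,D]$ and to $0$ on $[2D,\infty)$. For $p=(p_0,\dots,p_D)\in\mathbb R^{D+1}$, put
$$\rho_1=1,\qquad \rho_i=\max\{\rho_0(p_{i-1},p_i),\ \chi(p_i-p_{i-1})\}\quad(2\le i\le D),$$
$$\sigma_i=\rho_i\prod_{i<j\le D}(1-\rho_j)\quad(1\le i\le D).$$
Set $\sigma_i=0$ for all other $i$. Then $\sigma_i\ge0$ and $\sum_i\sigma_i=1$. Consider the system
$$\dot p_j=\sigma_{j-1}+\sigma_j+\sigma_{j+1}\qquad(0\le j\le D). \tag{4.1}$$
Informally, it finds the last consecutive pair that is red or short, and advances this pair together with the next point.

The vector field is bounded and Lipschitz, so it defines a continuous flow. Each $p_j$ is nondecreasing in time, and $\sum_j p_j$ increases at a rate between $2$ and $3$. If $p_j-p_{j-1}\le D$, then $\sigma_{j-2}=0$, and so
$$\dot p_j-\dot p_{j-1}=\sigma_{j+1}-\sigma_{j-2}\ge0 .$$
Thus the flow preserves the order $p_0\le\dots\le p_D$.

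**A periodic orbit.** Start the flow at a point $z$ of the simplex $0=z_0\le z_1\le\dots\le z_D\le m$. Stop at the time $T=T(z)$ at which $\sum_j p_j$ has increased by $m$. Define
$$z'_0=0,\qquad z'_j=\min\{p_{j-1}(T),m\}\quad(1\le j\le D).$$
The map $z\mapsto z'$ is a continuous self-map of the simplex. By Brouwer's theorem it has a fixed point $z$. Put $z_{D+1}=m$.

We have $p_j(T)\ge z_{j+1}$ for $j<D$. If $p_D(T)>m$, the total displacement would exceed $\sum_j(z_{j+1}-z_j)=m$. So every $p_j(T)$ is at most $m$. It follows that $p_j(T)=z_{j+1}$ for $j<D$, and then also for $j=D$, because the total displacement is $m$.

Hence, during $[0,T]$, the point $p_j$ traverses exactly the *block* $[z_j,z_{j+1}]$. With $w_i=\int_0^T\sigma_i\,d\tau$, we have
$$z_{j+1}-z_j=w_{j-1}+w_j+w_{j+1}. \tag{4.2}$$

**The splitting point.** Let $h\in\{1,\dots,D\}$ be the largest index such that $p_h(\tau_0)-p_{h-1}(\tau_0)\le2D$ at some time $\tau_0\in[0,T]$. It exists because $m/D\le D$. Put $s=z_h$.

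Both $\dot p_{h-1}$ and $\dot p_h$ are at least $\sigma_{h-1}+\sigma_h$. Using $p_h$ before time $\tau_0$ and $p_{h-1}$ after it, we get
$$w_{h-1}+w_h\le(p_h(\tau_0)-s)+(s-p_{h-1}(\tau_0))\le2D .$$
Summing (4.2) over $j<h$, and over $j\ge h$, now gives
$$\sum_{i\le h-2}w_i\ge\frac{s-4D}3,\qquad \sum_{i>h}w_i\ge\frac{m-s-4D}3. \tag{4.3}$$

**Rounding.** Let $X$ consist of $N$ and all vertices that contain one of $z_1,\dots,z_D$ in their interior. Its measure is at most $D+1$. Every other vertex lies in a single block.

Consider $i>h$ and a time $\tau$ with $\sigma_i>0$ and $p_{i-1},p_i\notin X$. We have $p_i-p_{i-1}>2D$ and $\rho_i>0$, so the edge $(\lceil p_{i-1}\rceil,\lceil p_i\rceil)$ is red. Give it weight $\sigma_i\,d\tau$, and accumulate these weights over all such $i$ and $\tau$. The resulting weighted graph has its vertices in $[s,m]$ and has the following properties.

* It is bipartite, because its edges join consecutive blocks.
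* No two of its edges are nested. Indeed, both coordinates of $(p_{i-1}(\tau),p_i(\tau))$ are nondecreasing in the lexicographic order of $(i,\tau)$.
* The total weight at each vertex is at most $1$, because weight accumulates at $p_j$ at rate at most $\sigma_j+\sigma_{j+1}\le\dot p_j$.
* For the same reason, the weight omitted because of $X$ is at most the measure of $X$.

By König's theorem and (4.3),
$$r([s,m])\ge\frac{m-s-4D}3-(D+1)\ge\frac{m-s}3-4D .$$

For blue, consider $1\le i\le h-2$ and times with $\sigma_i>0$ and $p_i,p_{i+1}\notin X$. Then $\rho_{i+1}<1$. So $p_{i+1}-p_i>D\ge1$, and $(\lceil p_i\rceil,\lceil p_{i+1}\rceil)$ is a blue edge with its vertices in $[0,s]$. Give it weight $\sigma_i\,d\tau$. The same four properties hold, now using $\sigma_{j-1}+\sigma_j\le\dot p_j$. The bound on $b([0,s])$ follows from (4.3). ∎

### 4.2 Obtaining a single colour

Let $\gamma(m)$ be the minimum of $\max\{r([0,m]),b([0,m])\}$ over all red–blue colourings of $K_m$. Let $\beta=\liminf\gamma(m)/m$. Since $R_2(n)\ge3n-1$, it suffices to prove $\beta\ge1/3$. Suppose that $\varepsilon=1/3-\beta>0$.

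Choose optimal colourings with $m\to\infty$ and $\gamma(m)/m\to\beta$. Consider $r(mI)/m$ and $b(mI)/m$ as functions of the closed interval $I\subseteq[0,1]$. Moving the endpoints of $I$ by a total of $\eta$ changes these functions by at most $\eta+2/m$. By the Arzelà–Ascoli argument, along a subsequence they converge uniformly to continuous limits. Write the limits as $\beta|I|+f(I)$ and $\beta|I|+g(I)$, respectively.

The functions $f$ and $g$ vanish on one-point intervals and have these properties.

* **(a)** Both are superadditive: $f[a,c]\ge f[a,x]+f[x,c]$ for $a\le x\le c$, and likewise for $g$.
* **(b)** For every $I$, $\max\{f(I),g(I)\}\ge0$. This follows from the definition of $\beta$.
* **(c)** Every $[a,c]$ contains a point $s$ with $g[a,s]\ge\varepsilon(s-a)$ and $f[s,c]\ge\varepsilon(c-s)$. The same holds with $f$ and $g$ interchanged. This follows from Lemma 5, applied to the vertices in $[ma,mc]$.

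Call an interval $J$ of positive length *tight* if $f(J)\le0$ and $g(J)\le0$. By our choice of colourings, $[0,1]$ is tight.

**Claim.** If $J=[a,c]$ is tight, then:

1. $f[a,s]<0$ for some $s\in(a,c)$;
2. $f(J)=g(J)=0$;
3. for some $x\in(a,c)$, both $f$ and $g$ are nonnegative on both $[a,x]$ and $[x,c]$.

*Proof.* Take $s$ from (c). Tightness excludes $s=a$ and $s=c$. So $g[a,s]>0$ and $f[s,c]>0$, and (a) gives $f[a,s]<0$. This proves part 1.

Symmetrically, some $s'\in(a,c)$ has $f[a,s']>0>g[a,s']$. By continuity, some $x$ between $s$ and $s'$ has $f[a,x]=g[a,x]$. By (b), this common value is nonnegative. So every tight interval has a proper initial segment of positive length on which $f,g\ge0$.

Let $x^*\in[a,c]$ be the largest point with $f[a,x^*]\ge0$ and $g[a,x^*]\ge0$. If $x^*<c$, then $[x^*,c]$ is tight by (a). Appending an initial segment of it on which $f,g\ge0$ contradicts the maximality of $x^*$. Hence $x^*=c$, which proves part 2.

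Finally, $[x,c]$ is tight by (a), so $f$ and $g$ vanish on it by part 2. This proves part 3. ∎

Let $Z$ be the set of $x\in[0,1]$ such that $f,g\ge0$ on both $[0,x]$ and $[x,1]$. This set is closed. It contains $0$ and $1$ by part 2, and it misses some $s\in(0,1)$ by part 1. Let $a<s<c$ be the nearest points of $Z$ on either side of $s$.

By (a), the interval $[a,c]$ is tight. By (a) again, the point $x\in(a,c)$ given by part 3 belongs to $Z$. This contradicts the choice of $a$ and $c$, and proves Theorem 3. ∎

## 5. Many colours: the upper bound

Let $\nu(G)$ be the maximum size of a non-nested matching in a set $G$ of edges of $K_m$. The upper bound in Theorem 4 follows at once from the next statement.

**Theorem 6.** If $K_m$ has colour classes $G_1,\dots,G_t$ and $k_c=\nu(G_c)$, then
$$m\le1+\sum_c k_c+\Big(24\sum_c k_c^2\Big)^{1/2}.$$

We attach a pair of monotone functions to each colour. The pair assigns costs to the edges of that colour, and we show that the total cost can be made at most $12k_c^2$. An area argument then shows that the total cost over all colours is at least $\frac12(m-1-\sum_c k_c)^2$.

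### 5.1 Chains and potentials

Order the edges by $(x,y)\prec(x',y')$ if $x<x'$ and $y<y'$. A *conflict* in a $\prec$-chain is a pair of its edges of the form $(x,y),(y,z)$. Deleting the second edge of each conflict leaves a non-nested matching. Also, a chain is a union of vertex-disjoint paths, so every chain in $G$ has at most $2\nu(G)$ edges.

An *$x$-chain* is a sequence of edges in which $x$ is strictly increasing and $y$ is nondecreasing. A *$y$-chain* is defined with the roles of $x$ and $y$ interchanged.

Let $Q=\{(x,y)\in\mathbb Z^2:0\le x\le y\le m\}$, with the coordinatewise order. A *$k$-pair* is a pair $(\varphi,\psi)$ of nondecreasing functions $Q\to[0,k]$ such that
$$\varphi(p,p)\le\psi(p,p)\qquad(0\le p\le m).$$
The $k$-pairs form a nonempty compact convex set.

For a function $\varphi$ on $Q$ and an edge $e=(x,y)$, write
$$\begin{aligned}
\Delta\varphi(e)&=\varphi(x,y)-\varphi(x-1,y-1),\\
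\partial_1\varphi(e)&=\varphi(x,y-1)-\varphi(x-1,y-1),\\
\partial_2\varphi(e)&=\varphi(x-1,y)-\varphi(x-1,y-1),\\
d_\varphi(e)&=\max\{0,\,1-\Delta\varphi(e)\}.
\end{aligned}$$

**Lemma 7.** Let $k=\nu(G)$ and $\alpha,\beta:G\to[0,\infty)$. Suppose that every $x$-chain in $G$ has $\alpha$-weight at most $W$, and every $y$-chain in $G$ has $\beta$-weight at most $W$. Then some $k$-pair satisfies
$$\sum_{e\in G}\big(\alpha(e)\,d_\varphi(e)+\beta(e)\,d_\psi(e)\big)\le4kW .$$

*Proof.* We may assume $k\ge1$. The pair we construct will be integer-valued, and there are only finitely many such pairs. By approximating the weights from below, we may therefore assume that they are rational. After scaling $\alpha$, $\beta$ and $W$, we may assume that $\alpha$ and $\beta$ are integer-valued.

Form a poset $P$ from $\alpha(e)$ *left copies* and $\beta(e)$ *right copies* of each $e\in G$. Copies of the same kind are ordered by $\prec$. A left copy of $(x,y)$ precedes a right copy of $(x',y')$ if $y<x'$. There are no other relations. By the Greene–Kleitman theorem, there are a union $F$ of $k$ antichains and disjoint chains $C_1,\dots,C_L$ such that
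$$|P\setminus F|=\sum_{j=1}^L(|C_j|-k). \tag{5.1}$$

Let $\varphi(x,y)$ be the maximum size of a chain of left copies in $F$ whose edges $(x',y')$ satisfy $x'\le x$ and $y'\le y$. Let $k-\psi(x,y)$ be the maximum size of a chain of right copies in $F$ whose edges satisfy $x'>x$ and $y'>y$. At a point $(p,p)$ these two chains can be concatenated, so $\varphi(p,p)+k-\psi(p,p)\le k$. Thus $(\varphi,\psi)$ is a $k$-pair.

If $F$ contains a left copy of $e$, then $d_\varphi(e)=0$. If it contains a right copy, then $d_\psi(e)=0$. So it suffices to show that $|P\setminus F|\le4kW$.

Split $C_j$ into its set $A_j$ of left copies and its set $B_j$ of right copies. Choose $p_j\in\{0,\dots,m\}$ so that $A_j$ uses only vertices $\le p_j$ and $B_j$ uses only vertices $>p_j$. Let $\nu^-(p)$ and $\nu^+(p)$ be the values of $\nu$ for the restrictions of $G$ to the vertices $\le p$ and $>p$, respectively. Then $\nu^-(p)+\nu^+(p)\le k$. We will prove
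$$\sum_j|A_j|\le\sum_j\nu^-(p_j)+2kW. \tag{5.2}$$
Reversing the vertex order interchanges $x$-chains and $y$-chains, so the same proof gives $\sum_j|B_j|\le\sum_j\nu^+(p_j)+2kW$. Together with (5.1), these two inequalities prove the lemma.

To prove (5.2), relabel so that $p_1\ge\dots\ge p_L$, and let $S=\bigcup_j A_j$. For $e,f\in S$, say that $e$ is *inside* $f$ if the interval spanned by $e$ is properly contained in the one spanned by $f$. Extend this relation by linearly ordering the copies of each edge. Any two elements of $S$ are now comparable under exactly one of $\prec$ and "inside".

Define the *depth* of $e$ as the maximum size of a subset of $S$ that is totally ordered by "inside" and has $e$ as its innermost element. The members of such a subset lie in different sets $A_i$, and each of the corresponding $p_i$ is at least the right endpoint of $e$. So all depths are at most $L$, and the set $S_j$ of elements of depth $j$ is a $\prec$-chain on vertices $\le p_j$. Therefore
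$$|S_j|\le\nu^-(p_j)+(\text{number of conflicts in }S_j).$$

By Mirsky's theorem, $G$ can be partitioned into at most $2k$ antichains of $\prec$. Fix one of them, $T$. Each $S_j$ has at most one conflict $(e_j,f_j)$ whose second member $f_j$ is a copy of an edge of $T$.

Suppose that such conflicts exist for $j<j'$. Then $f_{j'}$ is inside $f_j$. Since the right endpoint of $e_j$ is the left endpoint of $f_j$, the right endpoint of $e_{j'}$ is at least that of $e_j$. Also, $e_j$ is not inside $e_{j'}$, because it has smaller depth. So either $e_j$ and $e_{j'}$ are copies of the same edge, or $e_{j'}$ has the strictly larger left endpoint.

The elements $e_j$ are therefore distinct left copies of edges of a single $x$-chain, and there are at most $W$ of them. Summing over $T$ gives at most $2kW$ conflicts in total. This proves (5.2). ∎

Given a $k$-pair $(\varphi,\psi)$, define the *cost* of an edge $e$ by
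$$\operatorname{cost}(e)=d_\varphi(e)\,d_\psi(e)+d_\varphi(e)\,\partial_1\psi(e)+d_\psi(e)\,\partial_2\varphi(e).$$

**Lemma 8.** If $k=\nu(G)$, then some $k$-pair satisfies $\sum_{e\in G}\operatorname{cost}(e)\le12k^2$.

*Proof.* Let $g(x,y)$ be the maximum size of a chain in $G$ whose edges are coordinatewise at most $(x,y)$. Then $g:Q\to[0,2k]$ is nondecreasing, and $\Delta g\ge1$ on $G$. For a $k$-pair $\pi'=(\varphi',\psi')$, define nonnegative weights
$$\alpha_{\pi'}=\partial_1\psi'+\partial_1g,\qquad \beta_{\pi'}=\partial_2\varphi'+(\Delta g-\partial_1g).$$

If $(x',y')$ follows $(x,y)$ in an $x$-chain, then $(x,y-1)\le(x'-1,y'-1)$. By monotonicity and telescoping, every $x$-chain therefore has $\alpha_{\pi'}$-weight at most $k+2k=3k$. Since $\Delta g-\partial_1g=g(x,y)-g(x,y-1)$, every $y$-chain likewise has $\beta_{\pi'}$-weight at most $3k$.

Let $\Gamma(\pi')$ be the set of $k$-pairs $(\varphi,\psi)$ with
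$$\sum_{G}\big(\alpha_{\pi'}d_\varphi+\beta_{\pi'}d_\psi\big)\le12k^2 .$$
This set is nonempty by Lemma 7. It is convex, because $d_\varphi(e)$ is a convex function of $\varphi$. The graph of $\Gamma$ is closed by continuity. By Kakutani's theorem, some $\pi=(\varphi,\psi)$ belongs to $\Gamma(\pi)$.

On $G$ we have $\Delta g\ge1$ and $0\le d_\varphi,d_\psi\le1$, so
$$d_\varphi d_\psi\le d_\varphi\,\partial_1g+d_\psi\,(\Delta g-\partial_1g).$$
Hence $\operatorname{cost}\le\alpha_\pi d_\varphi+\beta_\pi d_\psi$ on $G$, and the lemma follows. ∎

### 5.2 Proof of Theorem 6

For each colour $c$, take a $k_c$-pair $(\varphi_c,\psi_c)$ from Lemma 8. Compute the cost of each edge using the pair for its own colour. Let $K=\sum_c k_c$, and assume $m>K+1$, since otherwise there is nothing to prove. On $Q$, define
$$u(x,y)=x-\sum_c\varphi_c(x,y),\qquad v(x,y)=y-\sum_c\psi_c(x,y).$$
Then $u$ is nonincreasing in $y$, and $v$ is nonincreasing in $x$. Moreover,
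$$u(0,y)\le0,\qquad u(p,p)\ge v(p,p),\qquad v(m,m)\ge m-K .$$

Consider the triangle
$$\Omega=\{(a,b)\in\mathbb R^2:\ 0<a\le b-1,\ b\le m-K\},$$
which has area $(m-K-1)^2/2$. For $(a,b)\in\Omega$, the set of points of $Q$ with $u\ge a$ and $v\ge b$ contains $(m,m)$. Let $e=(x,y)$ be a minimal element of this set.

We have $x\ge1$, since $a>0$. If $x=y$, then
$$v(x-1,y)\ge b,\qquad u(x-1,y)\ge u(e)-1\ge v(e)-1\ge a,$$
contradicting minimality. So $e$ is an edge of $K_m$. Minimality also gives $u(x-1,y)<a$ and $v(x,y-1)<b$, together with at least one of $u(x-1,y-1)<a$ and $v(x-1,y-1)<b$.

Let $(\varphi,\psi)$ be the pair for the colour of $e$. The functions for the other colours are nondecreasing, so
$$\begin{aligned}
u(e)-u(x-1,y-1)&\le d_\varphi(e), & u(e)-u(x-1,y)&\le d_\varphi(e)+\partial_2\varphi(e),\\
v(e)-v(x-1,y-1)&\le d_\psi(e), & v(e)-v(x,y-1)&\le d_\psi(e)+\partial_1\psi(e).
\end{aligned}$$
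Consequently, the point $(u(e)-a,\ v(e)-b)$ lies in
$$\big([0,d_\varphi]\times[0,d_\psi+\partial_1\psi]\big)\ \cup\ \big([0,d_\varphi+\partial_2\varphi]\times[0,d_\psi]\big),$$
where all quantities are evaluated at $e$. This set has area exactly $\operatorname{cost}(e)$.

Thus $\Omega$ is covered by one set of area $\operatorname{cost}(e)$ for each edge $e$, and
$$\frac{(m-K-1)^2}2\le\sum_e\operatorname{cost}(e)\le12\sum_c k_c^2 .$$
This proves Theorem 6. ∎

## 6. Many colours: the lower bound

For $t<100$, the lower bound in Theorem 4 follows from $R_t(n)\ge\mathrm{CL}_t(n)$. So let $t\ge100$, and put
$$q=\lceil\sqrt t\,\rceil,\qquad f=\lfloor t/4\rfloor,\qquad \delta=\frac{10^{-6}}q,\qquad M=f+(t-f)(1-\delta).$$
Then $M\le t\le q^2$ and $f+q\le M/2$.

We will $t$-colour $K_m$ so that every monochromatic non-nested matching has at most
$$(1-\delta)\,m/M+O_t(1) \tag{6.1}$$
edges. Since $M/(1-\delta)\ge t+f\delta$, this gives $R_t(n)\ge(t+f\delta)n-O_t(1)$. As $f\ge t/5$ and $q\le1.1\sqrt t$, we have $f\delta>10^{-7}\sqrt t$, and the lower bound follows.

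Each of the first $f$ colours will have one dense zone, followed by a long sparse tail. A matching with long edges loses size because of the geometry of the colouring. In a matching with short edges, right endpoints from the dense zone compete for vertices with later left endpoints of the same colour.

In this section, $|\cdot|$ denotes Lebesgue measure, and we ignore finite sets of endpoints.

### 6.1 A partition of $[0,M]$

For $1\le j\le f+q$, define the *zone* $Z_j=[M/4+j-1,\ M/4+j]$. All zones lie in $[M/4,3M/4]$. Divide $Z_j$ into periods of length $100^{-j}$. The first $99/100$ of each period is a *long piece* labelled $j$. Divide the rest of the period into $q$ equal pieces, labelled $j-1,\dots,j-q$ in this order.

For $1\le c\le f$, let $A_c$ be the union of the pieces labelled $c$. Then $|A_c|=1$, and $A_c$ lies in the interval $U_c=Z_c\cup\dots\cup Z_{c+q}$. Divide the rest of $[0,M]$ into sets $A_{f+1},\dots,A_t$, each a finite union of intervals with total measure $1-\delta$.

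**Lemma 9.** Let $c\le f$ and $\Pi=100^{-c}$. Every interval $I\subseteq U_c$ with $|I|\ge\Pi/10$ satisfies $|I\cap A_c|\ge|I|/(400q)$.

*Proof.* Split $I$ at the zone boundaries, and discard the parts shorter than $\Pi/40$. There are at most two of these, so at least half of $I$ remains. Let $J$ be a remaining part.

If $J\subseteq Z_c$, then $|J\setminus A_c|\le(|J|+\Pi)/100<|J|/2$. If $J\subseteq Z_j$ with $j>c$, then $J$ is at least two periods long, and $A_c$ is periodic on $Z_j$ with density $1/(100q)$. In both cases $|J\cap A_c|\ge|J|/(200q)$. ∎

### 6.2 The colouring

For real $0\le x\le y\le M$ with $\ell:=y-x<M$, define
$$\theta(x,y)=\frac{Mx}{M-\ell}.$$
Direct calculation gives $x\le\theta\le y$ and
$$d\theta=\frac{(M-\theta)\,dx+\theta\,dy}{M-\ell}. \tag{6.2}$$

Let $h=M/m$. Represent the edge $(a,b)$ of $K_m$ by the segment from $((a-1)h,(b-1)h)$ to $(ah,bh)$. Give it colour $c$ if the value of $\theta$ at the midpoint of this segment lies in $A_c$, breaking ties arbitrarily.

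Take a non-nested matching of colour $c$. Join its segments in order, by further straight segments, into a curve from $(0,0)$ to $(M,M)$. Along this curve $x$, $y$ and $\theta$ are nondecreasing. By (6.2), on each edge segment
$$dx=dy=(1-\ell/M)\,d\theta .$$

The $\theta$-ranges of the edge segments have disjoint interiors, and $A_c$ consists of $O_t(1)$ intervals. After discarding $O_t(1)$ edges, all these ranges therefore lie in $A_c$. Let $E\subseteq A_c$ be their union, and define the measure
$$\mu(B)=\int_{B\cap E}(1-\ell/M)\,d\theta .$$
The number of remaining edges is $\mu(A_c)/h$. So (6.1) follows once we show that $\mu(A_c)\le1-\delta$. This is immediate for $c>f$.

Let $c\le f$. Write $A=A_c$, $U=U_c$, $\Pi=100^{-c}$ and $w=1-\mu(A)$. We must show that $w\ge\delta$.

On the part of the curve with $\theta\in[M/4,3M/4]$, equation (6.2) gives $d\theta\ge(dx+dy)/4$. So on $U$ we may regard $x$, $y$ and $\ell$ as $4$-Lipschitz functions of $\theta$. By the definition of $\mu$,
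$$w\ge|A\setminus E|,\qquad w\ge\int_A\frac\ell M\,d\theta,\qquad w\ge|B\cap A|-\mu(B) \tag{6.3}$$
for every measurable set $B$.

**Case 1: $\ell\ge q/4$ somewhere on $U$.** Then $\ell\ge q/8$ on a subinterval of $U$ of length $q/32$. By Lemma 9 and (6.3),
$$w\ge\frac q{8M}\cdot\frac{q/32}{400q}\ge\frac1{102400\,q}>\delta .$$

**Case 2: $\ell<q/4$ throughout $U$.** The zone $Z_c$ has $1/\Pi$ long pieces $S$, and each satisfies $\mu(S)\le|y(S)|$. If at least half of them have $|y(S)|<\Pi/2$, then (6.3) gives $w\ge0.49/2>\delta$.

Otherwise, let $\mathcal S$ be the family of long pieces of $Z_c$ with $|y(S)|\ge\Pi/2$, and let $Y=\bigcup_{S\in\mathcal S}y(S)$. The intervals $y(S)$ have disjoint interiors, so $|Y|\ge1/4$. Since $y$ is $4$-Lipschitz,
$$|Y\setminus y(E)|\le4|A\setminus E|\le4w. \tag{6.4}$$

Write $U=[u_0,\,u_0+q+1]$. From $x\le\theta\le y$ and $\ell<q/4$ we get
$$Y\subseteq[u_0,\ u_0+1+q/4]\subseteq x(U).$$
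For $S\in\mathcal S$, let $I_S$ be the set of $\theta\in U$ for which $x(\theta)$ lies in the interior of $y(S)$. These sets are disjoint intervals, and $|I_S|\ge|y(S)|/4\ge\Pi/8$. By Lemma 9, their union $I$ satisfies
$$|I\cap A|\ge\frac{|Y|}{1600q}\ge\frac1{6400q}.$$

In a matching, no vertex is both a left endpoint and a right endpoint. So $x(E)\cap y(E)$ is finite. Together with (6.4), this gives
$$\mu(I)=|x(I\cap E)|\le|Y\setminus y(E)|\le4w .$$
By (6.3), $w\ge|I\cap A|-4w$. Hence $w\ge1/(32000q)>\delta$.

This proves (6.1) and completes the proof of Theorem 4. ∎
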